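# COSMOLOGICAL VECTOR POTENTIAL AND LIMITS ON A NEW INTERACTION

Claude

*Autonomous unpublished manuscript*

**(THEORY AND GEOMAGNETIC DATA)**

**Abstract.** Baurov proposed that particle masses depend on the modulus of a cosmological vector potential, giving an anisotropic force and a daily change of β-decay rates of order $10^{-3}$. We show that, in a theory with an action, such a dependence makes neutral matter a source of magnetic field. An exact sum rule expresses the total source inside the Earth through the field at its surface, and a second theorem limits nonlinear screening. Published geomagnetic data then bound the daily fractional change of rest energy by $5\times10^{-26}$ for a linear coupling and by $2\times10^{-22}$ for a general monotone one. Barring cancellations, the resulting limits on this mechanism in β-decay are 7 to 20 orders of magnitude below the best direct limit on a daily modulation.

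## 1. Introduction.

In Ref. [1], physical space is assembled from one-dimensional objects, the byuons, and carries a constant vector potential $\mathbf A_g$ of modulus $1.95\times10^{11}$ G cm and declination $\delta\approx34^\circ$. Masses and weak couplings depend on the total potential $\mathbf A_\Sigma$, which also contains the potentials of ordinary currents. As the Earth turns, the geomagnetic potential changes $|\mathbf A_\Sigma|$ in a laboratory by about $10^{-3}$. Daily variations were reported for $^{90}$Sr [1,2], and later variations of 0.2–0.7% for $^{137}$Cs and $^{60}$Co [3].

Precision measurements by other groups have found decay rates to be constant [4,5]. The best direct limit known to us on a sidereal modulation is an amplitude of $2.4\times10^{-6}$, for $^{40}$K [5]. An indirect limit near $10^{-12}$ holds for a solar scalar field acting through the fine-structure constant $\alpha$ or the electron mass [6]. These results leave room for the mechanism of Ref. [1] at reduced strength. Here we constrain the mechanism itself, through the reaction of matter on the potential.

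Several ingredients are known. An ambient vector potential becomes observable when gauge invariance is broken [7], and the geomagnetic field has long been used to test electrodynamics [8,9]. Radial currents determine the toroidal field on a sphere [10]. The closest earlier method is that of Fedderke et al. [11], who search for the toroidal field of an effective current due to dark-photon dark matter. Variable constants are related to rest energies as in Refs. [12,13]. What we add is the sum rule for a current carried by matter itself, the bound on screening, and the resulting limits. We do not discuss how space is formed from byuons.

## 2. Theory of the Anomalous Current and of the New Force.

Gaussian units are used. Put $\mathbf A_\Sigma=\mathbf A_g+\mathbf A$, $s=|\mathbf A_\Sigma|$ and $\hat{\mathbf A}=\mathbf A_\Sigma/s$. Ref. [1] gives no field equations, so we adopt the following hypothesis.

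*The rest energy density of slowly moving matter is $\rho c^2f(s)$, where $\rho$ is a reference mass density and $f$ is continuously differentiable. The function $f$ may depend on the material, but is either nondecreasing for all materials or nonincreasing for all. The fields follow from the Lagrangian density*

$$
\mathcal L=\frac{E^2-B^2}{8\pi}-\rho_e\varphi+\frac{\mathbf j\cdot\mathbf A}{c}-\rho c^2f(s)-\frac{\lambda}{4\pi}\nabla\cdot\mathbf A. \tag{1}
$$

The ordinary charge $\rho_e$ and current $\mathbf j$ satisfy the continuity equation. The multiplier $\lambda$ enforces $\nabla\cdot\mathbf A=0$, which holds for the dipole potentials used in Ref. [1].

The mass law of Ref. [1] is $f=s/A_g$. A force of the form $\Delta A\,\partial\Delta A/\partial X$, also proposed there, is obtained from $f=1+k(\Delta A)^2$ with $\Delta A=A_g-s$. This function is monotone too, because Refs. [1,3] require $s\le A_g$.

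We first list the results and then prove them. Angle brackets denote the average over the sphere $r=R$ bounding the Earth.

**1. Current and force.** Neutral matter carries the anomalous current

$$
\mathbf J=-\rho c^2f'(s)\,\hat{\mathbf A}. \tag{2}
$$

A small body of mass $M$ feels the force $-Mc^2f'(s)\nabla s$. Two small, distant bodies with moments $\mathbf Q_i=\int\mathbf J\,d^3x$ interact, to lowest order, through

$$
V=-\frac{\mathbf Q_1\cdot\mathbf Q_2+(\mathbf Q_1\cdot\hat{\mathbf r})(\mathbf Q_2\cdot\hat{\mathbf r})}{2r}. \tag{3}
$$

**2. Sum rule.** Let $\mathbf Q=\int_{r<R}\mathbf J\,d^3x$ and $\mathbf C=\mathbf j+\partial_t\mathbf E/4\pi$. Every solution with localized sources satisfies, at every instant,

$$
\langle\hat{\mathbf r}\times\mathbf B\rangle=\frac{2\mathbf Q}{3R^2}+\frac{4\pi R}{c}\langle\hat{\mathbf r}\,C_r\rangle+\frac R3\int_{r>R}\frac{3\hat{\mathbf r}(\hat{\mathbf r}\cdot\mathbf J)-\mathbf J}{r^3}\,d^3x. \tag{4}
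$$

This holds for any $f$ and any ordinary currents in the core, oceans and ionosphere.

**3. Total current.** Let $\mathbf e$ be a unit vector in the equatorial plane, fixed relative to the stars. Suppose that $\mathbf e\cdot\hat{\mathbf A}\ge\gamma>0$ throughout the Earth during a sidereal day. Let $\delta\mathbf B_h$ be the deviation of the horizontal field at a station from its daily mean. Let $b$ bound the daily mean of $\langle|\delta\mathbf B_h|\rangle$ plus the daily means of the magnitudes of the last two terms of (4). Then the daily mean of $\int_{r<R}|\mathbf J|\,d^3x$ is at most

$$
N=\frac{3R^2b}{2\gamma}. \tag{5}
$$

**4. Bound on screening.** Consider an instant at which $\int_{r<R}|\mathbf J|\,d^3x\le N$ and $|\mathbf J|\le J_*$. Write $\mathbf A_\Sigma=\mathbf A^\circ+\mathbf a$, where $\mathbf a$ is the potential (9) of the Earth's anomalous current.

Take a bundle of parallel segments inside the Earth, of total cross-section $S$, lying in material with a common $f$ and with $\rho\ge\rho_0$. Define

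$$
\tau=\frac{18N}{S},\quad r_1=\frac{3\tau}{4J_*},\quad r_2=\sqrt{\frac N{\pi\tau}},\quad m=2\sqrt{\pi\tau N},\quad \Lambda=\max\Big\{0,\ln\frac{r_2}{r_1}\Big\}.
$$

Suppose that the derivative of $\mathbf A^\circ$ along the segments has modulus at most $L$. Suppose also that, for some $s_1<s_2$, each segment has $|\mathbf A^\circ|\le s_1-m$ at one end and $|\mathbf A^\circ|\ge s_2+m$ at the other. Then

$$
|f(s_2)-f(s_1)|\le\frac{2N}{\rho_0c^2S}\left[L+\frac{\sqrt5}{2}\,\pi\tau\,(3+2\Lambda)\right]. \tag{6}
$$

The steepness of $f$ enters only through the logarithm $\Lambda$.

**Proof of item 1.** Variation of $\varphi$ in (1) gives Gauss's law, so $\nabla\cdot\mathbf C=0$. Variation of $\mathbf A$ gives

$$
\nabla\times\mathbf B=\frac{4\pi}{c}\mathbf C+4\pi\mathbf J+\nabla\lambda, \tag{7}
$$

with $\mathbf J$ as in (2). Taking the divergence yields $\nabla^2\lambda=-4\pi\nabla\cdot\mathbf J$. The solution vanishing at infinity is

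$$
\lambda(\mathbf x)=\nabla\cdot\int\frac{\mathbf J(\mathbf y)}{|\mathbf x-\mathbf y|}\,d^3y. \tag{8}
$$

Define

$$
\mathbf a(\mathbf x)=\int D(\mathbf x-\mathbf y)\,\mathbf J(\mathbf y)\,d^3y,\qquad D(\mathbf z)=\frac{I+\hat{\mathbf z}\hat{\mathbf z}}{2|\mathbf z|}=\frac I{|\mathbf z|}-\frac12\nabla\nabla|\mathbf z|. \tag{9}
$$

The last form shows that $\nabla\cdot\mathbf a=0$ and $-\nabla^2\mathbf a=4\pi\mathbf J+\nabla\lambda$. Thus $\mathbf a$ is the quasi-static potential generated by $\mathbf J$.

The force is minus the gradient of the rest energy $Mc^2f(s)$. To first order, the potential $\mathbf a_1$ of one body changes the energy of the other by $-\mathbf Q_2\cdot\mathbf a_1$. This gives (3), which has the form of Darwin's interaction [14]. ∎

**Proof of item 2.** Integrate (7) over the ball $r<R$. The left side becomes $4\pi R^2\langle\hat{\mathbf r}\times\mathbf B\rangle$. Since $C_i=\nabla\cdot(x_i\mathbf C)$, the integral of $\mathbf C$ is $4\pi R^3\langle\hat{\mathbf r}C_r\rangle$. By (8),

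$$
\int_{r<R}\partial_i\lambda\,d^3x=\int J_k(\mathbf y)\,\partial_i\partial_kw(\mathbf y)\,d^3y,\qquad w(\mathbf y)=\int_{r<R}\frac{d^3x}{|\mathbf x-\mathbf y|}.
$$

The function $w$ equals $2\pi(R^2-y^2/3)$ inside the ball and $4\pi R^3/3y$ outside, and its gradient is continuous. Hence

$$
\partial_i\partial_kw=-\frac{4\pi}{3}\delta_{ik}\ \ (y<R),\qquad \partial_i\partial_kw=\frac{4\pi R^3}{3}\,\frac{3\hat y_i\hat y_k-\delta_{ik}}{y^3}\ \ (y>R).
$$

The interior current therefore contributes $4\pi\mathbf Q-4\pi\mathbf Q/3=8\pi\mathbf Q/3$. Division by $4\pi R^2$ gives (4). ∎

The proof uses only that the last term of (7) is a gradient. It remains valid if the multiplier term in (1) is replaced by any functional of $\nabla\cdot\mathbf A$. If that term is omitted, then $\nabla\cdot\mathbf J=0$, and an isolated body has $\mathbf Q=0$.

**Proof of item 3.** Because $f'$ has one sign, $\mathbf e\cdot\mathbf J$ has one sign at all points and times, and $|\mathbf e\cdot\mathbf J|\ge\gamma|\mathbf J|$. So the mean of $\int_{r<R}|\mathbf J|\,d^3x$ is at most $\gamma^{-1}$ times the modulus of the mean of $\mathbf e\cdot\mathbf Q$.

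Project (4) on $\mathbf e$ and average over the day. The daily-mean field contributes to $\langle\hat{\mathbf r}\times\mathbf B\rangle$ a vector fixed in the Earth, whose projection on $\mathbf e$ averages to zero. The remaining field contributes at most $\langle|\delta\mathbf B_h|\rangle$. This proves (5). ∎

The main geomagnetic field and crustal anomalies have dropped out, so no model of them is needed at this step.

**Proof of item 4.** A steep coupling might hide its current in a thin layer, as a chameleon field does [15]. We show that on most segments the layer cannot be very thin. The method is a standard maximal-function estimate for potentials.

Let $\nu$ be the measure $|\mathbf J|\,d^3x$ on the Earth, and let $\tilde\nu$ be its projection onto a plane perpendicular to the segments. Call a point of this plane *good* if every disc of radius $r$ centred there has $\tilde\nu$-measure at most $\pi\tau r^2$. By the Hardy–Littlewood inequality in the plane (Ref. [16], Theorem 7.4), the other points have area at most $9N/\tau=S/2$. The segments over good points thus have cross-section at least $S/2$.

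Let $\mathbf x$ lie on such a segment, and let $\nu(r)$ be the measure of the ball of radius $r$ about $\mathbf x$. This ball projects onto a disc centred at a good point, so

$$
\nu(r)\le\min\Big\{\frac{4\pi}{3}J_*r^3,\ \pi\tau r^2,\ N\Big\}. \tag{10}
$$

The operator norm of $D(\mathbf z)$ is $1/|\mathbf z|$. Splitting the radial integral at $r_2$ gives

$$
|\mathbf a(\mathbf x)|\le\int_0^\infty\frac{\nu(r)}{r^2}\,dr\le\pi\tau r_2+\frac N{r_2}=m. \tag{11}
$$

For a unit vector $\mathbf u=\hat{\mathbf z}\cos\psi+\mathbf t\sin\psi$, with $\mathbf t$ a unit vector perpendicular to $\hat{\mathbf z}$,

$$
\partial_{\mathbf u}D=\frac{(\mathbf t\hat{\mathbf z}+\hat{\mathbf z}\mathbf t)\sin\psi-(I+\hat{\mathbf z}\hat{\mathbf z})\cos\psi}{2|\mathbf z|^2}.
$$

Its norm is at most $(|\sin\psi|+2|\cos\psi|)/2|\mathbf z|^2\le\sqrt5/2|\mathbf z|^2$. Since $\mathbf J$ is bounded, (9) may be differentiated under the integral. Therefore

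$$
|\partial_{\mathbf u}\mathbf a(\mathbf x)|\le\sqrt5\int_0^\infty\frac{\nu(r)}{r^3}\,dr\le\frac{\sqrt5}{2}\,\pi\tau\,(3+2\Lambda). \tag{12}
$$

For $r_1\le r_2$, the ranges $r<r_1$, $r_1<r<r_2$ and $r>r_2$ contribute to the integral at most $\pi\tau$, $\pi\tau\Lambda$ and $\pi\tau/2$, by the three bounds in (10). For $r_1>r_2$, split at $r_1$ and use the first and third bounds.

Let $L'$ be the square bracket in (6). On a good segment, (11) shows that $s$ passes through all of $[s_1,s_2]$, and (12) shows that $|ds/dl|\le L'$. Consequently

$$
\int|f'(s)|\,dl\ge\frac{|f(s_2)-f(s_1)|}{L'}.
$$

Multiplying by $\rho_0c^2$ and integrating over the good segments gives

$$
N\ge\frac{\rho_0c^2S}{2L'}\,|f(s_2)-f(s_1)|,
$$

which is (6). ∎

## 3. Influence of the Vector Potential on the β-decay Count Rate.

Ref. [1] takes all masses proportional to $s$ and the Fermi constant $G_F$ proportional to $s^{-2}$, and obtains a decay rate $W\propto s$. With the dimensionless couplings fixed, this is a change of units in the sense of Dicke [17]. Every local frequency scales in the same way, including that of the quartz generator which controlled the exposure time [2]. The number of decays per clock cycle would not change at all. An observable effect needs some dimensionless ratio to vary.

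We therefore let a low-energy parameter $X$ be a monotone function of $s$. Put

$$
\eta=\frac{\partial\ln M}{\partial\ln X},\qquad K=\frac{\partial\ln(W/\omega)}{\partial\ln X},
$$

where $M$ is the mass of terrestrial matter and $\omega$ is the clock frequency. With $f$ normalized to 1, small changes obey

$$
|\Delta\ln(W/\omega)|=|K/\eta|\,|\Delta f|. \tag{13}
$$

If several parameters vary and their contributions to $f'$ have the same sign, each contribution is bounded separately.

The coefficients are needed only as estimates. For the unique first-forbidden decay of $^{90}$Sr, with endpoint $T_0=0.546$ MeV, in units $\hbar=c=1$,

$$
W\propto G_F^2\int_0^{T_0}F\,pE\,(T_0-T)^2\big[p^2+(T_0-T)^2\big]\,dT,
$$

where $F$ is the nonrelativistic Fermi function. Scale $T$ with $T_0$. The logarithmic derivatives of $F$, $p$, $E$, $(T_0-T)^2$, the bracket and $dT$ lie in $[-\tfrac12,0]$, $[\tfrac12,1]$, $[0,1]$, $\{2\}$, $[1,2]$ and $\{1\}$, respectively. Hence $n=\partial\ln W/\partial\ln T_0$ lies between 4 and 7. We hold the nuclear matrix element fixed and refer $W$ to a caesium clock.

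- **Electron mass.** At fixed $T_0+m_e$, dimensional analysis gives $K=7-n(1+m_e/T_0)-2$, the last term coming from the clock. Thus $|K|\le9$. Electrons supply a fraction $\eta\ge2.5\times10^{-4}$ of the mass.
- **Fine-structure constant.** The electromagnetic energies of daughter and parent differ by about 13 MeV, so $|K|\lesssim7\times13/0.546+6<200$. The added 6 covers $F$ and the clock. The nuclear Coulomb energy gives $\eta\gtrsim10^{-3}$ [13].
- **Fermi constant.** Here $K=2$. At fixed nucleon masses, the weak part of nuclear binding gives $|\eta|\sim5\times10^{-9}$ [12].

### Experimental Data

No new measurement is reported. On magnetically quiet days the daily variation at the ground is a few tens of nT, apart from narrow electrojet belts [18]. We adopt the conservative global mean

$$
b=100\ \text{nT}=10^{-3}\ \text{G}.
$$

The air–earth current, about $2$ pA/m$^2$ [19], contributes less than $0.1$ nT to (4). For a comparable coupling per unit mass, the atmosphere, Moon and Sun change the Earth's term by about $10^{-6}$ of itself or less. We neglect this exterior term.

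The Earth is treated as a sphere with $R=6.371\times10^8$ cm and $Mc^2=5.37\times10^{48}$ erg. As in Ref. [1], its potential is that of an axial dipole, so

$$
\mathbf A^\circ=A_0\mathbf n+\frac{\boldsymbol\mu\times\mathbf x}{r^3},\qquad \mu=B_0R^3,\qquad B_0=0.30\ \text{G}.
$$

The ambient part has $A_0\approx A_g$ and declination $34^\circ$. Choose the $y$ axis along $\mathbf n\times\boldsymbol\mu$. Then

$$
|\mathbf A^\circ|=A_0+\sigma\frac{R^2y}{r^3}+\dots,\qquad \sigma=B_0R\cos\delta=1.6\times10^8\ \text{G cm}. \tag{14}
$$

The omitted terms are at most $0.003\sigma$ wherever (14) is used below.

According to Ref. [3], $\mathbf A_\Sigma$ is practically collinear with $\mathbf A_g$. We take $\mathbf e$ along the equatorial projection of $\mathbf n$ and $\gamma=0.8$. This allows transverse additions of almost $10^{10}$ G cm, fifty times the surface dipole potential. Equation (5) gives

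$$
N\le7.7\times10^{14}\ \text{G cm}^2. \tag{15}
$$

### Analysis of the Data

**Linear coupling.** If $f$ is linear over the terrestrial range of $s$, then (2) and (15) bound its mass-averaged slope:

$$
|f'|\le\frac N{Mc^2}<1.5\times10^{-34}\ (\text{G cm})^{-1},\qquad A_g|f'|<3\times10^{-23}. \tag{16}
$$

The mass law of Ref. [1] has $A_gf'=1$ and is excluded by 22 orders of magnitude.

The self-field at the surface is of order $N/R<0.01\sigma$. The daily range of $s$ there is therefore at most about $2\sigma$, and

$$
|\Delta f|<5\times10^{-26}. \tag{17}
$$

The modulus $A_g$ does not enter (17), and the declination nearly cancels between $\sigma$ and $\gamma$.

For a composition-independent coupling, (3) becomes

$$
V=-\epsilon\,\frac{GM_1M_2}{r}\big[1+(\mathbf n\cdot\hat{\mathbf r})^2\big],\qquad \epsilon=\frac{c^4f'^2}{2G}\le\frac{N^2}{2GM^2}<1.3\times10^{-19}. \tag{18}
$$

For this interaction, (18) is more than three orders of magnitude below the pulsar limit of $4\times10^{-16}$ on an anisotropy of $G$ [20].

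For comparison, the torsion-balance limit of $8.8\times10^{-13}$ cm/s$^2$ on space-fixed differential accelerations [21] would give, through (14), about $10^{-24}$ in place of (17). That figure concerns only the Be–Ti difference and ignores the magnetic shields of the apparatus.

**General monotone coupling.** By item 3, there is an instant at which item 4 applies. Use segments parallel to the $y$ axis, at distances $0.55R\le d\le0.65R$ from it, with $|y|\le d/\sqrt2$. They lie in the lower mantle, which we take to have uniform composition and where $\rho>4.5$ g/cm$^3$ [22]. Their parameters are

$$
S=0.12\pi R^2=1.53\times10^{17}\ \text{cm}^2,\qquad L\le\frac{2B_0}{0.55^3}<3.7\ \text{G},\qquad \tau=0.091\ \text{G},\qquad m<0.19\sigma.
$$

At the ends of each segment,

$$
\frac{R^2|y|}{r^3}=\frac{2R^2}{3\sqrt3\,d^2}>0.91,
$$

so we may take $s_{1,2}=A_0\mp0.7\sigma$. Any coupling with $A_g|f'|\le10^{20}$ has $J_*<10^{31}$ G/cm and $\Lambda<100$. The bracket in (6) is then below 70 G, and

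$$
|f(A_0+0.7\sigma)-f(A_0-0.7\sigma)|<2\times10^{-22}. \tag{19}
$$

At Dubna, latitude $56.7^\circ$, the potential (14) sweeps the range $A_0\pm0.55\sigma$, which lies inside this interval. The self-field could move a laboratory at that latitude out of the interval only where $|\mathbf a|$ exceeds about $0.15\sigma$. The daily mean of $\langle|\mathbf a|\rangle$ is at most $N/R$, so this can happen, on average, on less than 6% of the Earth's surface. At such a place the potential would no longer be the one invoked in Ref. [1].

**Decay rates.** Combining (13), (17) and (19) gives the following limits on the peak-to-peak daily fractional change for $^{90}$Sr.

| Quantity depending on $s$ | $\lvert K/\eta\rvert$ | Linear coupling | Monotone coupling |
|---|---|---|---|
| All masses, against a hypothetical unaffected clock | $1$ | $5\times10^{-26}$ | $2\times10^{-22}$ |
| $m_e$ | $4\times10^4$ | $2\times10^{-21}$ | $8\times10^{-18}$ |
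| $\alpha$ | $2\times10^5$ | $1\times10^{-20}$ | $4\times10^{-17}$ |
| $G_F$ alone | $4\times10^8$ | $2\times10^{-17}$ | $8\times10^{-14}$ |

The last three rows inherit the uncertainty of the nuclear estimates, and the last is an order of magnitude only. The first and last rows apply to any β emitter. The direct limit [5] corresponds to $4.8\times10^{-6}$ peak to peak. Every entry is more than seven orders of magnitude smaller, and the entries for $m_e$ and $\alpha$ are more than four orders below the indirect limit of Ref. [6].

Unlike a counting experiment, these limits are specific to the mechanism. They do not cover non-monotone or nonlocal couplings, a change of Maxwell's equations in vacuum, or a potential that acts on matter without any reaction. Nor do they cover parameters tuned so that their contributions to the rest energy cancel. With linear couplings, an effect of $10^{-3}$ through $G_F$ would need such a cancellation to better than one part in $10^{13}$.

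Within the stated hypothesis, a cosmological vector potential cannot produce the variations reported in Refs. [1–3], or any daily variation within reach of present counting experiments.
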